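\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maina}{Main Theorem A}
\newtheorem*{mainb}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sd}{\mathrm{sd}}

\begin{document}
\title{A direct approach to combinatorial complexity for finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize 2020 Mathematics Subject Classification: 55M30, 06A07}

{\footnotesize Keywords: topological complexity, finite space, contiguity, barycentric subdivision}

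\begin{abstract}
We give short, self-contained proofs of Tanaka's equalities $\TC(P)=\CC(P)$ and $\CC^{\infty}(P)=\SC(\K(P))$ for a finite space $P$. The first comes from sampling all paths of a motion planner at the same times. The second comes from evaluating a zigzag of maps alternately at the least and the greatest element of a chain. This formula replaces the inductive construction behind the earlier proofs.
\end{abstract}

\section{Introduction}

Farber's \emph{topological complexity} \cite{Far03} counts the continuous rules needed to plan motions in a space. All such invariants are unreduced here, and take the value $\infty$ when no cover of the required kind exists.

\begin{definition}
For a space $X$, give the set $X^I$ of paths $I=[0,1]\to X$ the compact--open topology, and put $p(\gamma)=(\gamma(0),\gamma(1))$. Then $\TC(X)$ is the least size of an open cover of $X\times X$ whose members admit continuous sections of $p\colon X^I\to X\times X$.
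\end{definition}

A finite $T_0$ space $P$ is the same thing as a finite poset. Tanaka \cite{Tan18} defined its \emph{combinatorial complexity} $\CC(P)$ by using zigzags in place of paths, and proved the following.

\begin{maina}[Theorem \ref{A}]
Every finite space $P$ satisfies $\TC(P)=\CC(P)$.
\end{maina}

Allowing barycentric subdivisions of $P\times P$ leads to a second invariant $\CC^\infty(P)$. Tanaka identified it with Gonz\'alez's \emph{simplicial complexity} \cite{Gon18} of the order complex $\K(P)$.

\begin{mainb}[Theorem \ref{B}]
Every finite space $P$ satisfies $\CC^\infty(P)=\SC(\K(P))$.
\end{mainb}

We prove both theorems from the definitions. The only outside tool is the Lebesgue number lemma for $[0,1]$.

The original proof of Theorem A turns a section on $Q$ into a path in the mapping space $P^Q$ by the exponential law. It then uses Stong's description \cite{Sto66} of the topology and the path components of $P^Q$. We evaluate the sections at finitely many times instead. The space $P^Q$ does not appear, and the zigzags come out with the right shape and a common length.

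The larger saving is in Theorem B. Its proof in \cite{Tan18} rests on a result of Barmak and Minian \cite[Proposition 4.11]{BM12}: homotopic maps of finite spaces induce simplicial maps in one contiguity class. That result is proved by inductively refining a homotopy until each step changes the value at a single point, and then checking that such steps are contiguities (see also \cite[Section 2.1]{Bar11}). Later work quotes it \cite{MM19,Pau19} or adapts the iteration \cite{PS21}. Since both invariants are minima over all subdivisions, we can subdivide once more and avoid the refinement altogether:
\[
\text{if } f\leq g, \text{ then } f\circ\min \text{ and } g\circ\max \text{ are already contiguous.}
\]
The proof is one line of inequalities. Example \ref{long} shows that without the extra subdivision no bounded number of contiguities can do the same job.

Several ingredients are borrowed. The principle behind Theorem A, that homotopies between maps of finite spaces can be replaced by zigzags, is Stong's. Lebesgue numbers are used as in simplicial approximation \cite{Spa66}. The maps $\min$ and $\max$ are classical \cite{Dow52,Spa66}, and listing the endpoints of nested intervals in order is the idea of edgewise subdivision \cite{Seg73}. For the easier inequality in each theorem we write out the known argument in direct form: reparametrization as in \cite{Tan18}, and the union of contiguous maps as in \cite[Proposition 4.12]{BM12}. We have not found the above use of $\min$ and $\max$ in earlier work.

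Section 2 recalls $\CC(P)$ in terms of zigzags of maps. Section 3 proves Theorem A. Section 4 recalls the subdivided invariants and proves Theorem B.

\section{Finite spaces and fences}

By a \emph{finite space} we mean a finite poset whose open sets are the downward closed subsets. In particular $U_y=\{x\mid x\leq y\}$ is open, and a map between finite spaces is continuous exactly when it preserves order.

Let $J_m$ be the poset $0<1>2<\cdots$ on $\{0,\dots,m\}$. The order-preserving maps $J_m\to P$, ordered pointwise, form a finite space $P^{J_m}$. Put $q_m(\gamma)=(\gamma(0),\gamma(m))$.

\begin{definition}[\cite{Tan18}]
The number $\CC_m(P)$ is the least size of an open cover of $P\times P$ whose members admit continuous sections of $q_m\colon P^{J_m}\to P\times P$. Set $\CC(P)=\min_{m\geq1}\CC_m(P)$.
\end{definition}

Let $Q$ be a finite space. Through $f_j(x)=s(x)(j)$, a continuous map $s\colon Q\to P^{J_m}$ is just a list of order-preserving maps $Q\to P$ with
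\[
f_0\leq f_1\geq f_2\leq\cdots f_m
\]
pointwise. We call this list a \emph{fence} of length $m$ from $f_0$ to $f_m$. It can be lengthened by repeating its last term. A continuous section of $q_m$ on $Q\subset P\times P$ is thus a fence on $Q$ from the projection $\pr_1$ to the projection $\pr_2$.

\section{Topological complexity and sampling of paths}

\begin{theorem}\label{A}
Every finite space $P$ satisfies $\TC(P)=\CC(P)$.
\end{theorem}

\begin{proof}
Let $Q_1,\dots,Q_n$ be an open cover of $P\times P$.

Suppose that $p$ has continuous sections $s_i\colon Q_i\to P^I$. Their values form a finite set $\Gamma$ of paths, so
\[
V_t=\bigcap_{\gamma\in\Gamma}\gamma^{-1}(U_{\gamma(t)})
=\{u\in I\mid \gamma(u)\leq\gamma(t)\text{ for all }\gamma\in\Gamma\}
\]
is an open neighborhood of $t\in I$. By the Lebesgue number lemma there is a partition $0=t_0<t_2<\dots<t_{2N}=1$ such that each $[t_{2a},t_{2a+2}]$ lies in $V_{t_{2a+1}}$ for some $t_{2a+1}\in I$. Hence
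\[
\gamma(t_0)\leq\gamma(t_1)\geq\gamma(t_2)\leq\dots\geq\gamma(t_{2N})
\qquad\text{for all }\gamma\in\Gamma.
\]
Evaluation at a fixed time is continuous, so the maps $x\mapsto s_i(x)(t_j)$ form a fence on $Q_i$ from $\pr_1$ to $\pr_2$. This gives $\CC_{2N}(P)\leq n$.

Suppose now that $q_m$ has continuous sections $s_i\colon Q_i\to P^{J_m}$. Two points $a<b$ of $J_m$ are joined by the path equal to $a$ on $[0,1)$ and to $b$ at $1$. So there is a path $\beta$ in $J_m$ from $0$ to $m$, and $x\mapsto s_i(x)\circ\beta$ is a section of $p$. For $C\subset I$ compact and $U\subset P$ open, the set $\{x\in Q_i\mid s_i(x)(\beta(C))\subset U\}$ is downward closed, because $U$ is downward closed and $s_i$ preserves order. The section is therefore continuous, and $\TC(P)\leq n$.
\end{proof}

\section{Barycentric subdivision and simplicial complexity}

The \emph{order complex} $\K(Q)$ of a finite space $Q$ has the nonempty chains of $Q$ as simplices. An order-preserving map is a simplicial map of order complexes, and we denote both by the same letter. The \emph{face poset} $\chi(L)$ of a finite complex $L$ is its set of simplices under inclusion. The barycentric subdivisions are $\sd(Q)=\chi(\K(Q))$ and $\sd(L)=\K(\chi(L))$. Each chain has a least and a greatest element, which gives functions $\min,\max\colon\sd(Q)\to Q$. The second preserves order.

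Write $X_k=\sd^k(P\times P)$. For $j=1,2$, define order-preserving maps $\rho_j^k\colon X_k\to P$ by $\rho^0_j=\pr_j$ and
\begin{equation}\label{rho}
\rho_j^{k+1}(\sigma)=\rho_j^k(\max\sigma)=\max\rho_j^k(\sigma).
\end{equation}
In the language of fences, Tanaka's definition reads as follows.

\begin{definition}[\cite{Tan18}]
The number $\CC^k(P)$ is the least size of an open cover of $X_k$ such that on each member there is a fence from $\rho_1^k$ to $\rho_2^k$. Set $\CC^\infty(P)=\min_{k\geq0}\CC^k(P)$.
\end{definition}

Simplicial maps $\varphi,\psi\colon L\to K$ are \emph{contiguous} if $\varphi(\sigma)\cup\psi(\sigma)$ is a simplex for every simplex $\sigma$ of $L$. We write $\sim$ for the equivalence relation this generates.

Given a total order on the vertices of a finite complex $K$, the simplices of $K\times K$ are the chains of pairs of vertices, in the product order, whose two projections are simplices of $K$. Choose simplicial approximations of the identity $\sd^{r+1}(K\times K)\to\sd^r(K\times K)$, that is, maps which assign to each simplex one of its vertices. Composing them with the projections gives $\pi_1,\pi_2\colon\sd^k(K\times K)\to K$.

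\begin{definition}[\cite{Gon18}]\label{SC}
The number $\SC^k(K)$ is the least size of a cover of $\sd^k(K\times K)$ by subcomplexes on each of which $\pi_1\sim\pi_2$. Set $\SC(K)=\min_{k\geq0}\SC^k(K)$.
\end{definition}

The invariant $\SC(K)$ is independent of the choices (see \cite{Gon18}, or Remark \ref{choices} for a direct check). For $K=\K(P)$ we take, as in \cite{Tan18}, a total order extending that of $P$ and the approximations $\max$. The two orders agree on every chain of $P$, so $K\times K=\K(P\times P)$. Consequently
\[
\sd^k(K\times K)=\K(X_k)\qquad\text{and}\qquad\pi_j=\rho_j^k .
\]

\begin{lemma}\label{minmax}
Let $f\leq g\colon Q\to P$ be order-preserving maps. Then $f\circ\min$ and $g\circ\max$ are contiguous simplicial maps $\K(\sd(Q))\to\K(P)$.
\end{lemma}

\begin{proof}
For a simplex $\sigma_0\subset\dots\subset\sigma_r$ of $\K(\sd(Q))$, the two images together form a chain:
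\[
f(\min\sigma_r)\leq\dots\leq f(\min\sigma_0)\leq g(\max\sigma_0)\leq\dots\leq g(\max\sigma_r).\qedhere
\]
\end{proof}

\begin{theorem}\label{B}
Every finite space $P$ satisfies $\CC^\infty(P)=\SC(\K(P))$.
\end{theorem}

\begin{proof}
Let $Q_1,\dots,Q_n$ be an open cover of $X_k$ as in the definition of $\CC^k(P)$. The subcomplexes $\K(\sd(Q_i))$ cover $\K(X_{k+1})$: given a simplex $\sigma_0\subset\dots\subset\sigma_r$, any $Q_i$ that contains $\max\sigma_r$ contains all of $\sigma_r$. On $Q_i$ take a fence $f_0\leq f_1\geq\dots\leq f_m$ of odd length from $\rho_1^k$ to $\rho_2^k$. By Lemma \ref{minmax}, neighbors in the list
\[
f_0\circ\max,\quad f_0\circ\min,\quad f_1\circ\max,\quad f_2\circ\min,\quad\dots,\quad f_m\circ\max
\]
are contiguous on $\K(\sd(Q_i))$. By \eqref{rho} the list runs from $\rho_1^{k+1}$ to $\rho_2^{k+1}$. Hence $\SC^{k+1}(\K(P))\leq\CC^k(P)$.

Next let $L_1,\dots,L_n$ be a cover of $\K(X_k)$ as in the definition of $\SC^k(\K(P))$. The sets $\chi(L_i)$ form an open cover of $X_{k+1}$. Contiguous maps $\varphi,\psi\colon L_i\to\K(P)$ give a fence
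\[
\max\varphi(\sigma)\ \leq\ \max\bigl(\varphi(\sigma)\cup\psi(\sigma)\bigr)\ \geq\ \max\psi(\sigma)
\]
of functions of $\sigma\in\chi(L_i)$. Each preserves order, being the maximum of a chain that grows with $\sigma$. Join these fences along a sequence of contiguities from $\rho_1^k$ to $\rho_2^k$. By \eqref{rho} the result runs from $\rho_1^{k+1}$ to $\rho_2^{k+1}$. Hence $\CC^{k+1}(P)\leq\SC^k(\K(P))$.

Taking minima over $k$ in the two inequalities proves the theorem.
\end{proof}

Gonz\'alez \cite{Gon18} proved that $\SC(K)=\TC(|K|)$ for every finite connected complex $K$. As in \cite{Tan18}, this has the following consequence.

\begin{corollary}
Every connected finite space $P$ satisfies $\CC^\infty(P)=\TC(|\K(P)|)$.
\end{corollary}

The inductive method yields $\SC^k(\K(P))\leq\CC^k(P)$ with no shift in $k$, which Theorem \ref{B} does not need. In return for the shift, Lemma \ref{minmax} joins $f\circ\max$ to $g\circ\max$ by two contiguities whenever $f\leq g$. Before subdivision there is no such bound.

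\begin{example}\label{long}
Let $Q=\{0,\dots,d\}\times\{+,-\}$, with $(a,\epsilon)<(b,\delta)$ exactly when $a<b$. This is the minimal finite model of the $d$-sphere. Define $f\leq g\colon Q\to Q\times J_1$ by $f(x)=(x,0)$ and $g(x)=(x,1)$. Then at least $d+1$ contiguities are needed to join $f$ to $g$.
\end{example}

\begin{proof}
Let $f=h_0,\dots,h_c=g$ be consecutively contiguous, and write $h_r=(u_r,e_r)$. A self-map of $\K(Q)$ contiguous to the identity sends each maximal chain into itself. Every point of $Q$ is an intersection of maximal chains, so inductively every $u_r$ is the identity. For $x<y$, the points $h_r(x)$ and $h_{r-1}(y)$ are comparable, which forces $e_r(x)\leq e_{r-1}(y)$. If $c\leq d$, a chain $x_0<\dots<x_c$ would give $1=e_c(x_0)\leq\dots\leq e_0(x_c)=0$.
\end{proof}

\begin{remark}\label{choices}
For completeness we check that $\SC(K)$ is well defined. Let $M,\pi_j$ and $M',\pi_j'$ be the product $K\times K$ and the maps arising from two sets of choices. For a simplex $\alpha$ of $\sd^k(M)$, taking the largest member $k$ times gives a simplex $c(\alpha)$ of $M$, and $\pi_j(\alpha)\subset\pr_j(c(\alpha))$. The same holds for $M'$.

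Using the vertex order of $M$, put $\theta(\sigma)=(\max\pr_1(\sigma),\max\pr_2(\sigma))$. This is a simplicial map $\sd(M')\to M$ with $\pr_j(\theta(\beta))\subset\pr_j(c(\beta))$ for each simplex $\beta$. Subdivided maps preserve largest members. Hence both $\pi_j\circ\sd^k(\theta)$ and $\pi'_j$ send each simplex $\alpha$ of $\sd^{k+1}(M')$ into $\pr_j(c(\alpha))$, and so they are contiguous. A cover of $\sd^k(M)$ as in Definition \ref{SC} therefore pulls back along $\sd^k(\theta)$ to such a cover of $\sd^{k+1}(M')$. By symmetry the two minima agree.
\end{remark}

\begin{thebibliography}{Dow52}

\bibitem[Bar11]{Bar11} J. A. Barmak, \emph{Algebraic topology of finite topological spaces and applications}, Lecture Notes in Math. 2032, Springer, 2011.

\bibitem[BM12]{BM12} J. A. Barmak and E. G. Minian, \emph{Strong homotopy types, nerves and collapses}, Discrete Comput. Geom. 47 (2012), 301--328.

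\bibitem[Dow52]{Dow52} C. H. Dowker, \emph{Homology groups of relations}, Ann. of Math. 56 (1952), 84--95.

\bibitem[Far03]{Far03} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003), 211--221.

\bibitem[Gon18]{Gon18} J. Gonz\'alez, \emph{Simplicial complexity: piecewise linear motion planning in robotics}, New York J. Math. 24 (2018), 279--292; arXiv:1701.07612.

\bibitem[MM19]{MM19} E. Mac\'{\i}as-Virg\'os and D. Mosquera-Lois, \emph{Homotopic distance between functors}, arXiv:1902.06322.

\bibitem[Pau19]{Pau19} A. K. Paul, \emph{Higher analogs of simplicial and combinatorial complexity}, arXiv:1905.01440.

\bibitem[PS21]{PS21} A. K. Paul and D. Sen, \emph{Simplicial and combinatorial versions of higher symmetric topological complexity}, arXiv:2104.03038.

\bibitem[Seg73]{Seg73} G. Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973), 213--221.

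\bibitem[Spa66]{Spa66} E. H. Spanier, \emph{Algebraic topology}, McGraw--Hill, 1966.

\bibitem[Sto66]{Sto66} R. E. Stong, \emph{Finite topological spaces}, Trans. Amer. Math. Soc. 123 (1966), 325--340.

\bibitem[Tan18]{Tan18} K. Tanaka, \emph{A combinatorial description of topological complexity for finite spaces}, Algebr. Geom. Topol. 18 (2018), 779--796; arXiv:1605.06755.

\end{thebibliography}
\end{document}
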